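\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[A Three-Element Algebra Without an Irredundant Basis]
{A Three-Element Algebra Without an Irredundant Identity Basis: The Semiring $S_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

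\begin{abstract}
An identity basis is irredundant if none of its members follows from the others.
We prove that the $3$-element additively idempotent semiring $S_7$ has no irredundant identity basis.
Hence three is the least order of an algebra of finite type with this property.
The result is deduced from a theorem on intervals of varieties:
there is a finitely based variety $\cW$ containing $S_7$ such that $[\V(S_7),\cU]$ has the cardinality of the continuum
for every variety $\cU$ with $\V(S_7)\subsetneq\cU\subseteq\cW$.
We also exhibit a proper variety of additively idempotent semirings that has no cover,
so Trakhtman's covering theorem for semigroups does not extend to these algebras.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is an algebra $(S,+,\cdot)$
in which $(S,+)$ is a semilattice, $(S,\cdot)$ is a semigroup, and multiplication distributes over addition on both sides.
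It is \emph{flat} if it has a multiplicative zero $\infty$ and any two distinct elements have sum $\infty$.
This paper is about the flat semiring $S_7$ of Table~\ref{tab}.

\begin{table}[ht]
\caption{The semiring $S_7$}\label{tab}
\begin{tabular}{c|ccc}
$+$&$\infty$&$a$&$1$\\ \hline
$\infty$&$\infty$&$\infty$&$\infty$\\
$a$&$\infty$&$a$&$\infty$\\
$1$&$\infty$&$\infty$&$1$
\end{tabular}\qquad
\begin{tabular}{c|ccc}
$\cdot$&$\infty$&$a$&$1$\\ \hline
$\infty$&$\infty$&$\infty$&$\infty$\\
$a$&$\infty$&$\infty$&$a$\\
$1$&$\infty$&$a$&$1$
\end{tabular}
\end{table}

We write $\V(S)$ for the variety generated by an algebra $S$.
A \emph{basis} of $S$ is a set of identities that defines $\V(S)$, and $S$ is \emph{finitely based} if it has a finite basis.
A basis is \emph{irredundant} if no proper subset of it is a basis.
Every finite basis contains an irredundant one, so having no irredundant basis is a stronger property than being nonfinitely based.

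The study of irredundant bases goes back to Tarski~\cite{tar}.
Finite semigroups without one were constructed by Mashevitzky~\cite{mas} and Sapir~\cite{sap}.
Ka\v{d}ourek~\cite{kad} and Lee~\cite{lee} gave examples among finite inverse semigroups and involution semigroups.
In the other direction, Jackson~\cite{jac05,jac15} found finite semigroups and monoids that have infinite irredundant bases.

The least order of a nonfinitely based algebra has long been known.
Lyndon~\cite{lyn} proved that all $2$-element algebras of finite type are finitely based,
and Murski\u{\i}~\cite{mur} found a $3$-element groupoid that is not.
Among ai-semirings of order three, $S_7$ is the only nonfinitely based one, by Zhao et al.~\cite{zhao} and Jackson, Ren and Zhao~\cite{jrz}.
It is even strongly nonfinitely based~\cite{ys}.
To our knowledge, the corresponding questions for irredundant bases have not been answered.

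\begin{problem}\label{prob1}
What is the least order of an algebra of finite type that has no irredundant basis?
In particular, does $S_7$ have an irredundant basis?
\end{problem}

Irredundant bases are tied to the lattice of varieties.
For varieties $\cV\subseteq\cU$, the interval $[\cV,\cU]$ consists of the varieties between them,
and $\cU$ is a \emph{cover} of $\cV$ if this interval has exactly two members.
Each identity in an irredundant basis of $\cV$ gives rise to a cover of $\cV$.
Answering a question of Evans~\cite{eva}, Trakhtman~\cite{tra} proved that every proper variety of semigroups has a cover.
The analogous statement is false for monoids~\cite{pol} and for ordered semigroups (see~\cite[Section 2]{lyap}).
This suggests a second problem.

\begin{problem}\label{prob2}
Does every proper variety of ai-semirings have a cover in the lattice of ai-semiring varieties?
\end{problem}

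Several intervals around $\V(S_7)$ are known to have cardinality $2^{\aleph_0}$.
This was proved for the subvariety lattice of $\V(S_7)$ by Gao, Jackson, Ren and Zhao~\cite{gjrz}.
It was proved in~\cite{gry} and~\cite{grz} for the intervals from $\V(S_7)$ up to the varieties generated by the Brandt semiring $B_2^1$ and by the zero extension $S_7^0$.
Such results do not exclude covers, since each concerns one particular interval.
Our main theorem (Theorem~\ref{main}) gives the same conclusion for \emph{every} nontrivial interval
that starts at $\V(S_7)$ and lies in a certain finitely based variety $\cW$.
It follows that $S_7$ has no irredundant basis, which solves Problem~\ref{prob1}.

In Section~\ref{sec2} we extract a finite constraint system from an arbitrary member of $\cW$ outside $\V(S_7)$.
In Section~\ref{sec3} we spread this system over a hypergraph of large girth and determine all identities of $S_7$ that apply to the result.
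Section~\ref{sec4} contains the main theorem, and Section~\ref{sec5} answers Problem~\ref{prob2} in the negative.

We use several known ideas.
Hypergraphs of large girth and chromatic number were first applied to $S_7$ in~\cite{jrz}.
The embedding of a power set into an interval, by identities that each fail in just one member of a family of hypergraph semirings,
is the technique used with Kneser hypergraphs in~\cite{gjrz,grz}.
The construction in Section~\ref{sec3} is related to the sparse incomparability lemma~\cite{nr},
and to the replication of variables in robust constraint satisfaction~\cite{agk,jacflex}.
Links between constraint satisfaction and irredundant axiomatizability were studied for relational structures in~\cite{jt}.

We now fix notation.
Let $X$ be a countably infinite set of variables, and let $X^+$ and $X^*$ be the free semigroup and the free monoid over $X$.
A \emph{term} is a finite nonempty subset of $X^+$, written as a sum of words.
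The terms form the free ai-semiring $P_f(X^+)$, whose endomorphisms we call \emph{substitutions}.
The set of variables of a term $\bu$ is $c(\bu)$, and $occ(x,\bw)$ is the number of occurrences of $x$ in a word $\bw$.
A word is \emph{linear} if it has no repeated variable.
For a word $\bq$, the \emph{inequality} $\bq\preceq\bu$ stands for the identity $\bu\approx\bu+\bq$.
Every ai-semiring identity is equivalent to finitely many inequalities.

A map $s$ from variables to the integers $0,1$ extends to words by $s(\bw)=\sum_x occ(x,\bw)s(x)$.
A \emph{state} of a term $\bu$ is a map $s\colon c(\bu)\to\{0,1\}$ such that $s(\bp)=1$ for all $\bp\in\bu$.
The following is a form of \cite[Proposition 5.5]{jrz}.

\begin{lemma}\label{s7}
The inequality $\bq\preceq\bu$ holds in $S_7$ if and only if $c(\bq)\subseteq c(\bu)$ and $s(\bq)=1$ for every state $s$ of $\bu$.
\end{lemma}

\begin{proof}
If $x\in c(\bq)\setminus c(\bu)$, the inequality fails when $x$ is sent to $\infty$ and all other variables to $1$.
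Suppose that $c(\bq)\subseteq c(\bu)$.
The inequality holds whenever $\bu$ takes the value $\infty$.
It also holds when $\bu$ takes the value $1$, since then all variables of $\bu$ do.
Finally, the assignments giving $\bu$ the value $a$ are exactly the maps $x\mapsto a^{s(x)}$ with $s$ a state of $\bu$.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.1]{jrz}}]\label{flat}
The variety generated by all flat semirings is finitely based, and its subdirectly irreducible members are flat.
\end{lemma}

Let $\cW$ be the subvariety of this variety defined by
\[
xy\approx yx,\qquad x^3\approx x^2.
\]
Then $\cW$ is finitely based and contains $S_7$.

We shall need Pol\'ak's syntactic semiring~\cite{polak}.
Let $L$ be a finite nonempty subset of $X^+$, and write $\bt_L$ for $L$ regarded as a term.
For terms $\bff,\bg$, put $\bff\sim\bg$ if
\[
\bp\bff\br\subseteq L\iff\bp\bg\br\subseteq L\qquad\text{for all }\bp,\br\in X^*.
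\]
This is a congruence of finite index on $P_f(X^+)$. Denote the quotient by $S(L)$.

\begin{lemma}\label{syn}
\hspace*{\fill}
\begin{enumerate}[$(1)$]
\item $S(L)$ satisfies $\bq\preceq\bu$ if and only if $\bp\varphi(\bu)\br\subseteq L$ implies $\bp\varphi(\bq)\br\subseteq L$,
for all substitutions $\varphi$ and all $\bp,\br\in X^*$.
If $\bq$ is linear, it suffices to consider substitutions that send variables to words.
\item If $\bq\notin L$, then $S(L)$ does not satisfy $\bq\preceq\bt_L$.
\item Let $\cU$ be an ai-semiring variety. If $L$ contains every word $\bw$ such that $\cU$ satisfies $\bw\preceq\bt_L$, then $S(L)\in\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (1) restates the definition, and (2) follows from it.
If $\bq$ is linear, every word of $\varphi(\bq)$ has the form $\varphi_0(\bq)$, where $\varphi_0(x)$ is a word of $\varphi(x)$ for each $x$.
Since $\varphi_0(\bu)\subseteq\varphi(\bu)$, this gives the second assertion of (1).
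For (3), suppose that $\cU$ satisfies $\bq\preceq\bu$ and that $\bp\varphi(\bu)\br\subseteq L$.
Then $\cU$ satisfies $\bw\preceq\bt_L$ for every $\bw\in\bp\varphi(\bq)\br$, so all these words lie in $L$.
\end{proof}

All hypergraphs in this paper are finite.
A \emph{cycle} of length $m\geq2$ is a sequence $t_0,f_1,t_1,\dots,f_m,t_m=t_0$
of $m$ distinct vertices and $m$ distinct edges with $t_{i-1},t_i\in f_i$.
The \emph{girth} is the least length of a cycle.

\begin{lemma}[Erd\H{o}s and Hajnal~\cite{eh}]\label{eh}
For all integers $k,n,m\geq2$ there is a $k$-uniform hypergraph of girth greater than $n$
in which every colouring of the vertices with $m$ colours has a monochromatic edge.
\end{lemma}

Let $\HH$ be a hypergraph without isolated vertices, and regard its vertices as variables.
Let $L$ be the set of all words that list the vertices of an edge in some order.
We put $\bt_\HH=\bt_L$ and $S_\HH=S(L)$, and define $\bt_E$ in the same way for any nonempty set $E$ of edges.
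The semiring $S_\HH$ is commutative, as are all semirings in Sections~\ref{sec2}--\ref{sec4}.
In those sections we ignore the order of the letters in a word, and we identify an edge with the product of its vertices.
A \emph{state} of $E$ is a state of $\bt_E$.
A word $\bw$ is a \emph{consequence} of $E$ if $S_7$ satisfies $\bw\preceq\bt_E$.
States and consequences of $\HH$ are those of its full edge set.

\section{From flat semirings to constraint systems}\label{sec2}

In this section we put the failure of an identity of $S_7$ into a combinatorial normal form.
Throughout Sections~\ref{sec2} and~\ref{sec3}, we fix a variety $\cU$ with
\[
\V(S_7)\subsetneq\cU\subseteq\cW .
\]
We repeatedly use the cancellation law of flat semirings: $bd=bd'\neq\infty$ implies $d=d'$.
It holds because otherwise $bd=b(d+d')=\infty$.

A \emph{system} $\Gamma$ consists of finitely many pairwise disjoint finite sets, called \emph{blocks}, and a set of \emph{conflicts}.
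Every block has at least three elements, called \emph{points}.
A conflict is a set of two points from different blocks.
We write $P(\Gamma)$ for the set of points and $B(v)$ for the block containing a point $v$.
A \emph{selection} is a set with exactly one point from each block.
A \emph{solution} is a selection that contains no conflict as a subset.

The hypergraph $\HH(\Gamma)$ has as vertices the points, together with a new vertex $y_C$ for each conflict $C$.
Its edges are the blocks and the sets $C\cup\{y_C\}$.
The states of $\HH(\Gamma)$ correspond bijectively to the solutions $T$ of $\Gamma$:
a point has value $1$ if and only if it lies in $T$, and $y_C$ has value $1-|C\cap T|$.

Let $A$ be a commutative flat semiring and let $\omega\in A\setminus\{\infty\}$.
A \emph{labelling} of $\Gamma$ in $(A,\omega)$ is a map $\lambda\colon P(\Gamma)\to A$ such that
\begin{itemize}
\item $\lambda(x)^2=\infty$ for every point $x$;
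\item the product of the labels in each block is $\omega$;
\item for every conflict $\{x,y\}$ there is $d\in A$ with $\lambda(x)\lambda(y)d=\omega$.
\end{itemize}
Thus $\lambda$ extends to an assignment under which every edge of $\HH(\Gamma)$ takes the value $\omega$.
Blocks have at least three points, so the last condition is automatic
when $\lambda(x)$ and $\lambda(y)$ are the labels of two distinct points of one block.

Let $v$ be a point of a labelled system and put $B=B(v)$.
To \emph{add a shadow of $v$} is to add a block $\{x'\mid x\in B\}$, labelled by $\lambda(x')=\lambda(x)$,
together with the conflicts $\{v',x\}$ and $\{v,x'\}$ for all $x\in B\setminus\{v\}$.
The result is again a labelled system.
Its solutions are obtained from the old solutions $T$ by adjoining $v'$ if $v\in T$, and an arbitrary point $x'\neq v'$ if $v\notin T$.

\begin{proposition}\label{witness}
There exist a finite flat semiring $A\in\cU$, an element $\omega\neq\infty$ of $A$, a system $\Gamma$ with a labelling $\lambda$ in $(A,\omega)$,
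and distinct points $v_1,\dots,v_r$ with $r\geq3$, such that
\begin{enumerate}
\item[\textup{(W1)}] every solution contains exactly one of $v_1,\dots,v_r$;
\item[\textup{(W2)}] each $v_i$ lies in some solution;
\item[\textup{(W3)}] $\lambda(v_1)\cdots\lambda(v_r)\neq\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Some inequality $\bq\preceq\bu$ of $S_7$ fails in a subdirectly irreducible member of $\cU$, under an assignment $\varphi$.
This member is flat by Lemma~\ref{flat}, and $c(\bq)\subseteq c(\bu)$ by Lemma~\ref{s7}.
Let $A$ be the subsemiring generated by $\varphi(c(\bu))$.
It is finite, being flat and commutative and satisfying $x^3\approx x^2$.
Put $\omega=\varphi(\bu)$.
Then $\omega\neq\infty$, every word of $\bu$ takes the value $\omega$, and $\varphi(\bq)\neq\omega$.

\smallskip
\textbf{Step 1.} We pass to irreducible factors of $\omega$.
If $b\in A$ and $b^2\neq\infty$, then cancellation in $b\cdot b^2=b\cdot b$ gives $b^2=b$.
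So each element is idempotent or has square $\infty$.
Call $b$ a \emph{divisor} if $b=\omega$ or $\omega\in bA$.
The value of every variable of $\bu$ is a divisor, and $b\omega=\omega$ for every idempotent divisor $b$.
If $\omega$ were idempotent, every divisor $b$ would satisfy $b^2\neq\infty$, hence $b\omega=\omega\omega$, hence $b=\omega$.
This would give $\varphi(\bq)=\omega$. Therefore $\omega^2=\infty$.

Let $D$ be the set of divisors with square $\infty$.
An \emph{atom} is an element of $D$ that is not a product of two elements of $D$.
If a product of elements of $D$ is not $\infty$, its factors are distinct.
Hence every element of $D$ has a longest factorization over $D$, and this factorization consists of atoms.

For $x\in c(\bu)$, let $\hat x$ be a word over the atoms with product $\varphi(x)$ if $\varphi(x)\in D$, and the empty word otherwise.
Extend this notation multiplicatively to words.
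For $\bp\in\bu$, the word $\hat\bp$ is nonempty because $\omega$ is not idempotent.
Cancelling the idempotent factors shows that its product is $\omega$, so it is linear.
On the other hand, $\hat\bq$ does not have product $\omega$, since otherwise $\varphi(\bq)=\omega$.

Let $\mathbb T$ be the hypergraph with edges $\hat\bp$, $\bp\in\bu$.
If $s$ is a state of $\mathbb T$, then $x\mapsto s(\hat x)$ is a state of $\bu$.
By Lemma~\ref{s7},
\begin{equation}\label{qhat}
s(\hat\bq)=1\quad\text{for every state $s$ of $\mathbb T$}.
\end{equation}

If an edge of $\mathbb T$ has one element, then $\omega$ is an atom and $\{\omega\}$ is the only edge.
Then \eqref{qhat} forces $\hat\bq=\omega$, which is impossible.
Suppose that $\{\alpha,\beta\}$ is a $2$-element edge.
In any edge containing $\alpha$, the remaining atoms have product $\beta$ by cancellation, so that edge is $\{\alpha,\beta\}$.
Thus each $2$-element edge is disjoint from all other edges.

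Let $E$ be the set of edges with at least three elements.
Define a system $\Gamma_0$ with a block $\{(e,\alpha)\mid\alpha\in e\}$ for each $e\in E$, labelled by $\lambda(e,\alpha)=\alpha$.
Its conflicts are the pairs $\{(e,\alpha),(f,\beta)\}$ with $e\neq f$, $\alpha\in e\cap f$ and $\beta\in f\setminus\{\alpha\}$.
This is a labelled system.
A state of $\mathbb T$ amounts to a solution of $\Gamma_0$ together with a free choice of one vertex in each $2$-element edge.
(If $E$ is empty, the empty set is the only solution.)

\smallskip
\textbf{Step 2.} We obtain (W1)--(W3) with $r\geq2$.
Call a point \emph{dead} if it lies in no solution.

Suppose first that some system labelled in $(A,\omega)$ has both a solution and a dead point $v$.
Add a shadow of $v$, and take the points of the new block other than $v'$.
There are at least two of them, and they satisfy (W1) and (W2).
If their labels had product $\omega$, we would have $\omega=\omega\lambda(v)=\omega\lambda(v)^2=\infty$.
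So (W3) holds as well.

This covers the case where $\Gamma_0$ has no solution.
Indeed, keep a maximal set of its conflicts that admits a solution, and let $\{x,y\}$ be a discarded conflict.
Every solution of the resulting system contains $x$, so the other points of $B(x)$ are dead.

We may therefore assume that $\Gamma_0$ has a solution and no dead point.
Then every vertex of $\mathbb T$ has value $1$ in some state, so $\hat\bq$ is nonempty and linear by~\eqref{qhat}.
Suppose that $\hat\bq$ contains a vertex $\alpha$ of a $2$-element edge $\{\alpha,\beta\}$.
Interchanging the values of $\alpha$ and $\beta$ in a state shows that it also contains $\beta$.
Any further letter would have value $0$ in all states.
Hence $\hat\bq=\alpha\beta$, which has product $\omega$, a contradiction.

Thus $\hat\bq=\alpha_1\cdots\alpha_r$, where each $\alpha_i$ lies in some $e_i\in E$.
The points $v_i=(e_i,\alpha_i)$ of $\Gamma_0$ satisfy (W1)--(W3).
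Moreover $r\geq2$, since otherwise the other points of $B(v_1)$ would be dead.

\smallskip
\textbf{Step 3.} Suppose that $r=2$.
Add shadows of $v_1$ and $v_2$, and take all points of the two new blocks except $v_1'$ and $v_2'$.
There are at least four of them, and they satisfy (W1) and (W2).
The product of their labels is $b_1b_2$, where $\lambda(v_1)b_1=\lambda(v_2)b_2=\omega$.
If $b_1b_2=\omega$, then $b_2=\lambda(v_1)$ by cancellation, and so $\lambda(v_1)\lambda(v_2)=\omega$.
This contradicts (W3) for $v_1,v_2$. Hence the new points satisfy (W3).
\end{proof}

\section{Sparse hypergraphs with a single new consequence}\label{sec3}

In this section we turn the system of Proposition~\ref{witness} into a sequence of hypergraphs $\HH_n$.
Each has exactly one consequence besides its edges.
That consequence fails in $\cU$, and it cannot be detected on $n$ edges.

Fix the data given by Proposition~\ref{witness}.
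Let $\Gamma^+$ be obtained from $\Gamma$ by adding shadows $Z_1,\dots,Z_r$ of $v_1,\dots,v_r$.
We call these blocks and their points \emph{terminal}, and put
\[
z_i=v_i'\in Z_i,\qquad \bq=z_1z_2\cdots z_r .
\]
The description of shadows, together with (W1) and (W2), gives the following facts.
\begin{enumerate}
\item[(T1)] Every solution of $\Gamma^+$ contains exactly one $z_i$, and each $z_i$ lies in some solution.
\item[(T2)] Each terminal point is omitted by some solution of $\Gamma^+$.
\item[(T3)] If a solution of $\Gamma^+$ omits $z_i$, its point in $Z_i$ may be replaced by any point of $Z_i\setminus\{z_i\}$.
\end{enumerate}
Every conflict of $\Gamma^+$ has at least one point in $P(\Gamma)$.

A \emph{slot} is a triple $(C,v,w)$, where $C$ is a conflict of $\Gamma^+$, $v\in C\cap P(\Gamma)$ and $w\in B(v)\setminus\{v\}$.
Let $k$ be the number of slots, and let $n\geq2$.
By Lemma~\ref{eh}, there is a $k$-uniform hypergraph $\mathbb F$ of girth greater than $n$
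that has a monochromatic edge under every colouring with $n^{|P(\Gamma)|}$ colours.
In particular, two distinct edges of $\mathbb F$ share at most one vertex.
For each edge $f$ of $\mathbb F$, fix a bijection $\nu_f$ from the set of slots onto $f$.

We define a system $\Gamma_n$. It has three kinds of blocks:
\begin{itemize}
\item the terminal blocks $Z_1,\dots,Z_r$;
\item a \emph{pool block} $B^t=\{x^t\mid x\in B\}$, of \emph{index} $t$, for each block $B$ of $\Gamma$ and each vertex $t$ of $\mathbb F$;
\item a \emph{gate} $\{x^{f,C,v}\mid x\in B(v)\}$ for each edge $f$ of $\mathbb F$, each conflict $C$ of $\Gamma^+$ and each $v\in C\cap P(\Gamma)$.
The point $v^{f,C,v}$ is the \emph{output} of this gate.
\end{itemize}
For each such $f$ and $C$, it has two kinds of conflicts:
\begin{itemize}
\item for every slot $(C,v,w)$, the \emph{input conflict} $\{v^t,w^{f,C,v}\}$, where $t=\nu_f(C,v,w)$;
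\item the \emph{output conflict}, obtained from $C$ by replacing each $v\in C\cap P(\Gamma)$ with the output $v^{f,C,v}$.
\end{itemize}
Put $\HH_n=\HH(\Gamma_n)$. The word $\bq$ is linear and is not an edge of $\HH_n$.

The one or two gates belonging to a pair $(f,C)$, together with these conflicts, form the \emph{unit} $(f,C)$.
The pool block $B(v)^t$ that occurs in an input conflict is an \emph{input} of the corresponding gate and unit.
This input is \emph{on} if the point $v^t$ is selected, and \emph{off} otherwise.
The following properties are immediate from the construction.
\begin{enumerate}
\item[(U1)] Every gate has at least two inputs. If they are all on, the gate can only select its output.
\item[(U2)] The inputs of a unit have distinct indices.
Two distinct units have no index in common if they belong to the same edge $f$, and at most one in any case.
\item[(U3)] Every conflict of $\Gamma_n$ contains a point of a gate.
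\end{enumerate}

Suppose that a point has been selected in every pool block and every terminal block.
We say that the unit $(f,C)$ is \emph{triggered} if all its inputs are on and the terminal point of $C$, if there is one, is selected.
The gates of an untriggered unit can be filled in so that no conflict of the unit is selected.
To do so, let a gate select its output if all its inputs are on,
and otherwise a point $w^{f,C,v}$ whose corresponding input is off.
We call this the \emph{standard filling}.

\begin{lemma}\label{fails}
The inequality $\bq\preceq\bt_{\HH_n}$ fails in $\cU$.
\end{lemma}

\begin{proof}
Give each copy of a point the label of the original.
An input conflict carries the labels of two distinct points of one block, and an output conflict carries the labels of a conflict of $\Gamma^+$.
So this is a labelling of $\Gamma_n$.
It extends to an assignment in $A$ under which $\bt_{\HH_n}$ takes the value $\omega$.
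By (W3), $\bq$ takes a different value.
\end{proof}

\begin{lemma}\label{ramsey}
There is an integer $\ell$, independent of $n$, with the following property.
For every colouring $\chi$ of the vertices of $\HH_n$ with at most $n$ colours, there is a set $E$ of at most $\ell$ edges, including $Z_1,\dots,Z_r$,
such that $s(\bq)=1$ for every state $s$ of $E$ that gives equal values to vertices of equal colour.
In particular, $\bq$ is a consequence of $\HH_n$.
\end{lemma}

\begin{proof}
Colour each vertex $t$ of $\mathbb F$ by the tuple $(\chi(x^t))_{x\in P(\Gamma)}$, and let $f$ be a monochromatic edge.
Let $E$ consist of the terminal blocks, the pool blocks with index in $f$, and the edges of $\HH_n$ that come from the units $(f,C)$.
The size $\ell$ of $E$ depends only on $\Gamma^+$.

Let $s$ be a state as in the statement.
For $x\in P(\Gamma)$, the value $s(x^t)$ is the same for all $t\in f$.
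Let $T$ consist of the points $x\in P(\Gamma)$ for which this value is $1$, together with the terminal points of value $1$.
Then $T$ is a selection of $\Gamma^+$.
If $T$ contained a conflict $C$, then by (U1) both points of the output conflict of $(f,C)$ would have value $1$, which is impossible.
So $T$ is a solution, and $s(\bq)=1$ by (T1).

For the last assertion, use any given state of $\HH_n$ as the colouring $\chi$.
\end{proof}

\begin{lemma}\label{local}
The word $\bq$ is not a consequence of any set of at most $n$ edges of $\HH_n$.
\end{lemma}

\begin{proof}
Let $E$ be such a set.
Each edge of $\HH_n$ is a pool block or a terminal block, or comes from exactly one unit.
So at most $n$ units contribute to $E$.
For each of them choose two inputs, and join their indices by an edge.
This gives a multigraph on the vertices of $\mathbb F$ with at most $n$ edges.

We claim that it is a forest.
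Suppose that it has a cycle $t_0,t_1,\dots,t_m=t_0$, where $2\leq m\leq n$,
and let $f_1,\dots,f_m$ be the edges of $\mathbb F$ to which the corresponding units belong.
Cyclically consecutive $f_i$ are distinct by (U2).
Hence $t_0,f_1,t_1,\dots,f_m,t_m$ is a closed walk without backtracking in the incidence graph of $\mathbb F$.
It follows that $\mathbb F$ has a cycle of length at most $m$, a contradiction.

Root each tree of the forest, and assign to each edge its endpoint farther from the root.
In this way every contributing unit receives one of its inputs, and different units receive different pool blocks.
Select points in the pool blocks so that these inputs are off, and select a point other than $z_i$ in each $Z_i$.
No contributing unit is triggered.
The standard filling now gives a state of $E\cup\{Z_1,\dots,Z_r\}$ in which $\bq$ has value $0$.
By Lemma~\ref{s7}, $\bq$ is not a consequence of this set, and hence not of $E$.
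\end{proof}

For a solution $T$ of $\Gamma^+$, let $\overline T$ denote the following choice of points in the pool and terminal blocks:
select $x^t$ for all $x\in T\cap P(\Gamma)$ and all $t$, and select the terminal points of $T$.

\begin{lemma}\label{flex}
\hspace*{\fill}
\begin{enumerate}[$(1)$]
\item Every choice obtained from $\overline T$ by changing at most one pool block extends to a solution of $\Gamma_n$.
\item For every gate $G$, there is a solution of $\Gamma_n$ in which no selected point forms a conflict with a point of $G$.
In such a solution, the point selected in $G$ may be changed arbitrarily.
\end{enumerate}
\end{lemma}

\begin{proof}
Change $\overline T$ on some pool blocks, and consider a unit $(f,C)$ with at most one changed input.
Each of its gates has an unchanged input by (U1).
If the unit were triggered, we would therefore have $C\subseteq T$.
So it is not triggered, and (1) follows by the standard filling.

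For (2), let $G$ belong to the unit $(f,C)$.
By (T2), we may choose $T$ so that it omits the terminal point of $C$, if there is one.
Change $\overline T$ on the inputs of this unit so that they are all off.
By (U2), every other unit has at most one changed input.
Hence no unit is triggered.
In the standard filling, no gate of $(f,C)$ selects its output, so the resulting solution is as required.
\end{proof}

We can now prove the key property of $\HH_n$.

\begin{proposition}\label{closure}
The consequences of $\HH_n$ are exactly its edges and the word $\bq$.
\end{proposition}

\begin{proof}
The edges are consequences, and so is $\bq$ by Lemma~\ref{ramsey}.
Conversely, let $\bw$ be a consequence, and put $m(x)=occ(x,\bw)$.
Let $D$ range over the conflicts of $\Gamma_n$. For an arbitrary selection $T$ of $\Gamma_n$, define
\[
h(T)=\sum_{x\in T}m(x)+\sum_D m(y_D)\bigl(1-|D\cap T|\bigr).
\]
If $T$ is a solution, then $h(T)$ is the value of $\bw$ in the corresponding state, so $h(T)=1$.
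Call a selection \emph{admissible} if it contains exactly one of $z_1,\dots,z_r$.

\smallskip
\textbf{Step 1.} We show that $h(T)=1$ for every admissible selection $T$, whether or not it is a solution.
Write
\[
h(T)=M+\sum_{x\in T}\mu(x),\quad\text{where}\quad M=\sum_D m(y_D),\quad \mu(x)=m(x)-\sum_{D\ni x}m(y_D).
\]
Comparing the solutions in Lemma~\ref{flex}(2), we see that $\mu$ is constant on each gate.
Lemma~\ref{flex}(1) then shows that $\mu$ is constant on each pool block.
Applying Lemma~\ref{flex}(1) to the solutions in (T3), we find that $\mu$ is constant on each set $Z_i\setminus\{z_i\}$.
So for admissible $T$, the value $h(T)$ depends only on which $z_i$ lies in $T$.
By (T1) and Lemma~\ref{flex}(1), each $z_i$ lies in an admissible solution of $\Gamma_n$.
This proves the assertion.

\smallskip
\textbf{Step 2.} We record three facts about admissible selections.
\begin{enumerate}[(a)]
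\item Two distinct points lie in a common admissible selection, unless they are in the same block or are both among $z_1,\dots,z_r$.
\item Any two points are both omitted by some admissible selection.
\item For every conflict $D$ and every point $x$, some admissible selection contains $x$ and omits $D\setminus\{x\}$.
\end{enumerate}
Nonterminal blocks have at least three points and may be treated independently, so only the terminal blocks need attention.
There we choose one index $j$ for which $z_j$ is selected, and in every other $Z_i$ we choose one of the at least two points of $Z_i\setminus\{z_i\}$.
If some $z_j$ is required to be present, use that $j$.
If, in (b), both points lie in one set $Z_j\setminus\{z_j\}$, use that $j$.
In all remaining cases at most two terminal points are involved, because a conflict has at most one.
Since $r\geq3$, we may then take $j$ so that $Z_j$ contains neither of them.

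\smallskip
\textbf{Step 3.} We show that $M\leq1$.
Let $G$ be a gate, and let $D,D'$ be conflicts that meet $G$, possibly equal.
As $|G|\geq3$, Lemma~\ref{flex}(2) gives a solution disjoint from $D\cup D'$.
In the corresponding state, $y_D$ and $y_{D'}$ have value $1$.
Therefore
\begin{equation}\label{gate}
\sum_{D\cap G\neq\varnothing}m(y_D)\leq1\qquad\text{for every gate }G.
\end{equation}
By (U3), $m(y_D)\leq1$ for every $D$.
Let $\mathcal D$ be the set of conflicts $D$ with $m(y_D)=1$, and suppose that it has two distinct members $D_1,D_2$.
By~\eqref{gate}, every gate has a point that lies in no member of $\mathcal D$.
By (U3), $D_1\cup D_2$ has at most two points outside the gates.
So by (b) there is an admissible selection $T$ that omits $D_1\cup D_2$, and whose points in the gates lie in no member of $\mathcal D$.
By (U3), $|D\cap T|\leq1$ for all $D\in\mathcal D$.
Thus all summands of $h(T)$ are nonnegative, and $D_1$ and $D_2$ contribute $1$ each.
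This contradicts Step~1.

\smallskip
\textbf{Step 4.} Suppose that $M=1$, with $m(y_D)=1$.
Then $\sum_{x\in T}m(x)=|D\cap T|$ for every admissible $T$.
By (c), we get $m(x)=0$ for all points $x\notin D$, and then $m(x)=1$ for $x\in D$.
So $\bw$ is the edge $D\cup\{y_D\}$.

Finally, suppose that $M=0$.
Then $\bw$ is a product of points, and $\sum_{x\in T}m(x)=1$ for every admissible $T$.
Hence $\bw$ is linear.
By (a), its letters all lie in one block or all lie in $\{z_1,\dots,z_r\}$.
Every point lies in an admissible selection, and every admissible selection contains a letter of $\bw$.
So $\bw$ is the whole block in the first case, and $\bw=\bq$ in the second.
\end{proof}

\section{Continuum intervals and irredundant bases}\label{sec4}

In this section we prove the main theorem and solve Problem~\ref{prob1}.

\begin{thm}\label{main}
Let $\cU$ be a variety with $\V(S_7)\subsetneq\cU\subseteq\cW$.
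Then the power set of a countably infinite set embeds, as an ordered set, into $[\V(S_7),\cU]$.
In particular, this interval has cardinality $2^{\aleph_0}$.
\end{thm}

\begin{proof}
We use the hypergraphs $\HH_n$, the word $\bq$ and the integer $\ell$ of Section~\ref{sec3}.
First, $S_{\HH_n}\in\cU$ for all $n\geq2$.
Indeed, suppose that $\cU$ satisfies $\bw\preceq\bt_{\HH_n}$.
Since $S_7\in\cU$, Proposition~\ref{closure} shows that $\bw$ is an edge or $\bw=\bq$.
Lemma~\ref{fails} excludes the second possibility, so Lemma~\ref{syn}(3) applies.

Choose integers $n_1,n_2,\ldots\geq\max\{2,\ell\}$ recursively so that, with $\mathbb K_i=\HH_{n_i}$ and $V_i$ the vertex set of $\mathbb K_i$,
\[
n_j\geq2^{|V_i|}\qquad\text{whenever } i<j.
\]
Let $\tau_j$ be the inequality $\bq\preceq\bt_{\mathbb K_j}$.
It holds in $S_7$ by Lemma~\ref{ramsey}, and it fails in $S_{\mathbb K_j}$ by Lemma~\ref{syn}(2).

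We claim that $S_{\mathbb K_i}$ satisfies $\tau_j$ whenever $i\neq j$.
Let $\varphi$ send variables to words, and let $\bp$ be a possibly empty word such that
$\bp\varphi(e)$ is an edge of $\mathbb K_i$ for every edge $e$ of $\mathbb K_j$.
By Lemma~\ref{syn}(1), we must show that $\bw=\bp\varphi(\bq)$ is an edge of $\mathbb K_i$.
It is enough to show that $\bw$ is a consequence of at most $n_i$ edges of $\mathbb K_i$.
For then $\bw\neq\bq$ by Lemma~\ref{local}, and Proposition~\ref{closure} gives the claim.

\textbf{Case 1.} $j<i$.
Apply $\varphi$ to $\tau_j$ and multiply by $\bp$.
This shows that $\bw$ is a consequence of the edges $\bp\varphi(e)$.
There are at most $2^{|V_j|}\leq n_i$ of them.

\textbf{Case 2.} $j>i$.
For each $x\in V_j$, the word $\varphi(x)$ is a subword of an edge of $\mathbb K_i$, and so is determined by a subset of $V_i$.
Thus $\varphi$ is a colouring of $V_j$ with at most $n_j$ colours.
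Let $E$ be the set of edges given by Lemma~\ref{ramsey} for this colouring.
By Lemma~\ref{s7}, the inequality $\bq\preceq\bt_E$ becomes valid in $S_7$ once variables of equal colour are identified.
As $\varphi$ factors through this identification, $S_7$ satisfies $\bp\varphi(\bq)\preceq\bp\varphi(\bt_E)$.
So $\bw$ is a consequence of at most $\ell\leq n_i$ edges of $\mathbb K_i$.

This proves the claim.
For a set $I$ of positive integers, let $\cU_I$ be the variety generated by $S_7$ and the semirings $S_{\mathbb K_i}$, $i\in I$.
Then $\cU_I\in[\V(S_7),\cU]$, and $\cU_I$ satisfies $\tau_j$ if and only if $j\notin I$.
Hence $\cU_I\subseteq\cU_J$ if and only if $I\subseteq J$.
Finally, there are at most $2^{\aleph_0}$ varieties of ai-semirings, since there are only countably many identities.
\end{proof}

\begin{corollary}\label{nocover}
The variety $\V(S_7)$ has no cover contained in $\cW$.
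Moreover, it cannot be defined by finitely many identities within any strictly larger subvariety of $\cW$.
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem~\ref{main}.
For the second, suppose that a finite set $\Delta$ defines $\V(S_7)$ within $\cU$, where $\V(S_7)\subsetneq\cU\subseteq\cW$.
Consider the members of $[\V(S_7),\cU]$ that do not satisfy $\Delta$.
By compactness, the intersection of a chain of such varieties does not satisfy $\Delta$ either.
So by Zorn's lemma there is a minimal one.
Every smaller member of the interval satisfies $\Delta$ and therefore equals $\V(S_7)$.
Thus the minimal one is a cover of $\V(S_7)$, a contradiction.
\end{proof}

\begin{thm}\label{irr}
The semiring $S_7$ has no irredundant identity basis.
More precisely, every basis $\Sigma$ of $S_7$ has a finite subset $\Sigma_0$ such that
$\Sigma\setminus\Delta$ is a basis of $S_7$ for every finite set $\Delta\subseteq\Sigma\setminus\Sigma_0$.
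\end{thm}

\begin{proof}
The variety $\cW$ is finitely based and contains $S_7$.
By compactness, some finite $\Sigma_0\subseteq\Sigma$ implies all identities of $\cW$.
Let $\Delta\subseteq\Sigma\setminus\Sigma_0$ be finite, and let $\cU$ be the variety defined by $\Sigma\setminus\Delta$.
Then $\V(S_7)\subseteq\cU\subseteq\cW$, and $\Delta$ defines $\V(S_7)$ within $\cU$.
So $\cU=\V(S_7)$ by Corollary~\ref{nocover}.
Since $S_7$ is nonfinitely based~\cite{jrz}, the set $\Sigma\setminus\Sigma_0$ is nonempty.
Hence $\Sigma$ is not irredundant.
\end{proof}

\noindent\textbf{Remark.}
The proof is the same whether the ai-semiring axioms are counted as part of a basis or are taken for granted.

\begin{corollary}
The least order of an algebra of finite type without an irredundant identity basis is three.
Up to isomorphism, $S_7$ is the only such ai-semiring of order at most three.
\end{corollary}

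\begin{proof}
Algebras of finite type and order at most two are finitely based~\cite{lyn}, as are the $3$-element ai-semirings other than $S_7$~\cite{zhao}.
All of these have irredundant bases. Now apply Theorem~\ref{irr}.
\end{proof}

\section{A variety without covers}\label{sec5}

In this section we answer Problem~\ref{prob2}. Multiplication is no longer assumed to be commutative.
For $n\geq1$ and $N=2^n$, put
\[
\bc_n=x_1x_2+x_2x_3+\cdots+x_{N-1}x_N+x_Nx_1 .
\]
Let $\pi_n$ be the inequality $x_1\preceq\bc_n$, and let $\mathcal P$ be the ai-semiring variety defined by all the $\pi_n$.
Reducing subscripts modulo $2^n$ shows that $\pi_{n+1}$ implies $\pi_n$.

\begin{thm}
The variety $\mathcal P$ is proper and has no cover in the lattice of ai-semiring varieties.
\end{thm}

\begin{proof}
For $m\geq1$, let $L_m$ be the set of words of $\bc_m$, and let $L_m'=L_m\cup c(\bc_m)$.
Suppose that $\bp\varphi(\bc_n)\br\subseteq L'_m$.
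All words in $L'_m$ have length at most two.
So $\bp$ and $\br$ are empty, and $\varphi$ sends each variable of $\bc_n$ to a sum of variables of $\bc_m$.
Choosing one summand for each variable gives a closed directed walk of length $2^n$ in the directed cycle of length $2^m$, whence $n\geq m$.
By Lemma~\ref{syn}(1), these observations show that
\[
S(L'_m)\in\mathcal P,\qquad\text{and}\qquad S(L_m)\text{ satisfies $\pi_n$ for all } n<m.
\]
By Lemma~\ref{syn}(2), $S(L_m)$ does not satisfy $\pi_m$. In particular, $\mathcal P$ is proper.

Let $\cU$ be an ai-semiring variety that strictly contains $\mathcal P$.
Then some $\pi_n$ fails in $\cU$, and hence so does $\pi_m$ for $m=n+1$.
Suppose that $\cU$ satisfies $\bw\preceq\bc_m$.
Since $S(L_m')\in\cU$, Lemma~\ref{syn}(1) gives $\bw\in L'_m$.
If $\bw$ were a variable, a cyclic renaming would show that $\cU$ satisfies $\pi_m$.
So $\bw\in L_m$, and $S(L_m)\in\cU$ by Lemma~\ref{syn}(3).

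The variety generated by $\mathcal P$ and $S(L_m)$ satisfies $\pi_n$ but not $\pi_m$.
It therefore lies strictly between $\mathcal P$ and $\cU$.
\end{proof}

\section{Conclusion}

We have shown that every nontrivial interval from $\V(S_7)$ to a subvariety of $\cW$ has cardinality $2^{\aleph_0}$.
As a result $S_7$ has no irredundant basis, and the least order asked for in Problem~\ref{prob1} is three.
We have also answered Problem~\ref{prob2} in the negative.

The proof of Theorem~\ref{main} relies on the description of the identities of $S_7$ by two-valued states.
It does not decide whether related nonfinitely based semirings, such as $S_7^0$ or the Brandt semiring $B_2^1$, have irredundant bases.
We also do not know whether some $3$-element algebra of finite type has an infinite irredundant basis.
By the results above, no ai-semiring of order three has one.

\end{document}
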